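\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Sp}{\mathbf{S}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Minimal networks on quarter-pinched spheres and convex balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a closed Riemannian manifold of dimension $d\geq3$ with sectional curvature at least $1$ and injectivity radius greater than $\pi/2$ contains at least $4\lfloor d/2\rfloor+1$ embedded minimal $\theta$-networks. For $d=2$ it contains at least four. The constant $\pi/2$ is optimal, and the result covers all strictly quarter-pinched spheres. We also find $2d-2$ minimal triods in convex Riemannian balls satisfying an explicit angle condition. In particular, this proves a conjecture of Sciaraffia on almost standard metrics.
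\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

A \textit{minimal network} in a Riemannian manifold is an embedded graph whose edges are geodesics meeting in threes at angles of $2\pi/3$. Such graphs are critical points of length. The simplest closed one with junctions is the \textit{$\theta$-network}, in which three edges join two distinct points. This paper gives a curvature condition which forces many minimal $\theta$-networks to exist.

For closed geodesics the corresponding theory is classical. Building on work of Alber and Klingenberg, Ballmann--Thorbergsson--Ziller \cite{BTZ} showed that a quarter-pinched metric on $\Sp^d$ has a number of short simple closed geodesics which grows at least linearly with $d$.

Much less is known for networks. Hass--Morgan \cite{HM} proved that a positively curved $2$-sphere contains a stationary $\theta$-network, pair of eyeglasses, or figure 8, and that the first case occurs for metrics $C^2$-close to the round one. Sciaraffia \cite[Theorem 1.1]{Sci} extended the latter result to all dimensions. He found four minimal $\theta$-networks, and five if $d=3,4$, for every metric in an unspecified $C^2$-neighbourhood of the round metric on $\Sp^d$, and he conjectured that their number tends to infinity with $d$ \cite[Remark 1.3]{Sci}.

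Our first theorem proves this conjecture, and replaces closeness to the round metric by a sharp geometric condition.

\begin{thm}\label{thm:S}
Let $(M,g)$ be a closed Riemannian manifold of dimension $d\geq2$ with sectional curvature $\sec\geq1$ and injectivity radius greater than $\pi/2$. Then the number of minimal $\theta$-networks on $(M,g)$ of length at most $3\pi$ is at least
\[
4\quad\text{if }d=2,\qquad 2d-1\quad\text{if $d$ is odd},\qquad 2d+1\quad\text{if $d\geq4$ is even}.
\]
\end{thm}

By Klingenberg's injectivity radius estimate \cite[Chapter 5]{CE}, the hypotheses hold whenever $M$ is simply connected and $1\leq\sec<4$. After rescaling, this includes all metrics on $\Sp^d$ which are $C^2$-close to the round one. The strict inequality on the injectivity radius cannot be relaxed, in any dimension. Indeed, $\mathbf{RP}^d$ with $\sec\equiv1$ has injectivity radius $\pi/2$, and it contains no minimal $\theta$-network at all, because all geodesics through two distinct points lie in one projective line.

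There is a parallel problem on manifolds with boundary, where one looks for minimal \textit{triods} meeting the boundary orthogonally. Freire \cite{Fre} showed that a strictly convex planar domain may contain none, and found two under a pinching condition. For metrics on the ball $\B^d$ which are $C^2$-close to the Euclidean one, Sciaraffia \cite[Theorem 1.2]{Sci} found two, four and three triods for $d=2$, $d=3$ and $d\geq4$ respectively. His conjecture covers this case too.

Call a metric on the closed ball $\B^d$ \textit{convex} if the boundary has positive definite second fundamental form, any two points are joined by a unique geodesic, and the squared distance is smooth, with positive definite Hessian in each variable. Smooth strictly convex bodies in Euclidean or hyperbolic space are examples.

\begin{thm}\label{thm:B}
Let $g$ be a convex metric on $\B^d$, $d\geq2$. Suppose that every geodesic which leaves $\p\B^d$ orthogonally returns to it at an angle smaller than $\pi/3$ with the normal. Then $(\B^d,g)$ contains at least $2d-2$ minimal triods. In particular, this holds for all metrics sufficiently close to the Euclidean one in $C^2$.
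\end{thm}

\begin{rem}
We do not know whether these multiplicities are optimal, nor whether $1/4$ is the best pinching constant among metrics on the sphere. However, the minimal $\theta$-networks of the round sphere and the minimal triods of the Euclidean ball form closed connected manifolds of dimensions $3d-3$ and $2d-3$. These carry functions with at most $3d-2$ and $2d-2$ critical points \cite{Tak}. So their topology alone cannot give more than linear growth in Theorem \ref{thm:S}, nor any larger number in Theorem \ref{thm:B}.
\end{rem}

Let us outline the proofs. The multiplicities come from the action of $\mathbf Z/3$ which permutes the edges cyclically. We count with the full cohomological index of this action, rather than with ordinary cup-length, as Karasev \cite{Kar} did for periodic billiard trajectories; see also \cite{FT}. For triods it is enough to apply this count to the length of the Steiner tree of three boundary points.

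For $\theta$-networks the main difficulty is that an edge may collapse while the length decreases, leaving a closed geodesic or a figure 8. We exclude both by keeping the sums of the lengths of any two edges in a suitable interval. On the boundary of this region one meets \textit{weighted} stationary networks. We show that their edge lengths cannot satisfy a certain trigonometric equation (Lemma \ref{lem:gap}). We then modify the length functional so that an unwanted critical point, in the region or on its boundary, would lead to a solution of this equation (Lemma \ref{lem:f} and Proposition \ref{prp:natural}). The topology of the region is detected by triples of meridians, constructed as in the proof of the Berger--Klingenberg sphere theorem \cite[Chapter 6]{CE}.

The collapse of edges is the reason why general min-max constructions, such as \cite{NR}, do not control the shape of the network they produce. Talipov \cite{Tal} obtains stationary nets which are not closed geodesics for generic metrics in dimension at least three, whereas we make no genericity assumption. For singular minimal submanifolds of dimension at least two, a perturbative multiplicity theorem was recently proved by Carlotto--Li--Wang \cite{CLW}. Further questions on networks can be found in \cite{NP}.

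Section \ref{sec:defs} fixes notation and contains a cohomology computation used in both proofs. Theorem \ref{thm:B}, being simpler, is proved first, in Section \ref{sec:ball}. Theorem \ref{thm:S} is proved in Section \ref{sec:sphere}. The appendix contains the form of the Lusternik--Schnirelmann theorem that we need.

\section{Definitions and setup}\label{sec:defs}

Ambient manifolds are connected and metrics are smooth. A \textit{$\theta$-network} is a triple $\Gamma=(\gamma_1,\gamma_2,\gamma_3)$ of paths, its \textit{edges}, from a point $x$ to a point $y$, its \textit{junctions}. Given weights $w\in[0,\infty)^3\setminus\{0\}$, we call $\Gamma$ \textit{$w$-stationary} if every edge of positive weight is a nonconstant geodesic and
\begin{equation}\label{eq:balance}
w_1u_1+w_2u_2+w_3u_3=0
\end{equation}
at both junctions, where $u_j$ is the unit tangent pointing into $\gamma_j$. Edges of weight zero are disregarded. By the first variation formula, these are the conditions for a network with nonconstant edges to be critical for the weighted sum of their lengths. If $w=(1,1,1)$ we call $\Gamma$ \textit{stationary}.

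\begin{defn}[Minimal network]
A $\theta$-network is \textit{minimal} if it is stationary and embedded, that is, its edges are injective and meet only at the two junctions. A \textit{minimal triod} consists of three injective geodesics which issue from an interior point at angles of $2\pi/3$, have no other common points, and end orthogonally on the boundary. Networks with the same image are counted once.
\end{defn}

Throughout, $G=\mathbf Z/3$ acts on triples by cyclic permutation. Cohomology has coefficients in the field $\F_3$ unless stated otherwise, and $H_G^*$ is Borel equivariant cohomology. For a free action this is the cohomology of the quotient. Each $H^m(BG)$ is one-dimensional, and we choose generators $\zeta_m$ with $\zeta_{2m}=\zeta_2^m$ and $\zeta_{2m+1}=\zeta_1\zeta_2^m$. We use the same symbol for a class and its pull-backs.

Let $Q_0$ be the space of triples of unit vectors in $\R^d$ with sum zero. It is a copy of the Stiefel manifold $V_2(\R^d)$. If $M$ is a Riemannian homotopy $d$-sphere, let $Q\to M$ be the bundle of such triples in $TM$, and let $\sigma$ generate $H^d(M)$.

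\begin{lem}\label{lem:stiefel}
We have $\zeta_{2d-3}\neq0$ in $H^*(Q_0/G)$. In $H^*(Q/G)$ the following hold.
\begin{enumerate}
\item If $d=2$, then $\zeta_3\neq0$ on each of the two components.
\item If $d\geq3$, then $\zeta_{2d-3}\,\sigma\neq0$.
\item If $d\geq4$ is even, then $\zeta_{2d-1}\,\chi\neq0$ for some class $\chi$ of degree $d-2$.
\end{enumerate}
\end{lem}

\begin{proof}
The circle acts freely on $Q_0$ by rotating each triple in the oriented plane it spans, and $G$ is its subgroup of order three. Thus $Q_0/G$ is a circle bundle over the Grassmannian $\mathrm{Gr}(\R^d)$ of oriented planes. The class $\zeta_1$ is nonzero on the fibres, so by the Leray--Hirsch theorem $z\mapsto\zeta_1z$ is injective on the cohomology of the base. The tautological plane bundle pulls back to $Q_0\times_G\mathbf C$, so its Euler class $e$ pulls back to $\pm\zeta_2$. The same holds for $Q/G\to\mathrm{Gr}(TM)$.

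If $d=2$, then $\mathrm{Gr}(\R^2)$ consists of two points, and $\mathrm{Gr}(TM)$ consists of two copies of $M$, on each of which $e=\pm2\sigma\neq0$. If $d\geq3$, then $\mathrm{Gr}(\R^d)$ is a quadric in $\mathbf{CP}^{d-1}$ with hyperplane class $\pm e$. Hence $e^{d-2}$ evaluates to $\pm2$ on $\mathrm{Gr}(\R^d)$, and so does $e^{d-2}\sigma$ on $\mathrm{Gr}(TM)$. Finally, let $d\geq4$ be even and let $\chi$ be the Euler class of the orthogonal complement of the tautological bundle. Then $e\chi=\pm2\sigma$ is the Euler class of $TM$, so $e^{d-1}\chi$ evaluates to $\pm4\neq0$.
\end{proof}

\section{Steiner trees and proof of Theorem \ref{thm:B}}\label{sec:ball}

Let $g$ be as in Theorem \ref{thm:B}. On the manifold $C$ of triples $q=(q_1,q_2,q_3)$ of distinct points of $\p\B^d$, define
\[
S(q):=\min_{x\in\B^d}\sum_{j=1}^3\dist(x,q_j).
\]
Along a maximal geodesic each summand is convex, and strictly so unless the geodesic contains $q_j$. A geodesic contains at most two boundary points. So the minimum point $x=x(q)$ is unique, and therefore continuous in $q$.

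If $x\neq q_j$, let $u_j$ be the unit vector at $x$ pointing towards $q_j$. Suppose that $x\notin\{q_1,q_2,q_3\}$. Then $x$ is interior, since at a boundary point all the $u_j$ would point strictly inwards, and thus $u_1+u_2+u_3=0$. If instead $x=q_1$, say, we define $u_1:=-u_2-u_3$. Differentiating in the inward direction $u_2+u_3$ then gives $|u_1|\leq1$. So in all cases the $u_j$ depend continuously on $q$ and satisfy
\begin{equation}\label{eq:fermat}
u_1+u_2+u_3=0,\qquad |u_j|\leq1.
\end{equation}
Let $\tau_j$ be the parallel transport of $u_j$ along the geodesic from $x$ to $q_j$.

\begin{prp}\label{prp:triod}
The function $S$ is of class $C^1$, with
\begin{equation}\label{eq:dS}
dS(q)\cdot(v_1,v_2,v_3)=\sum_{j=1}^3\langle\tau_j,v_j\rangle.
\end{equation}
Each critical point $q$ determines a minimal triod of length $S(q)$, and $S$ is smooth near $q$.
\end{prp}

\begin{proof}
On the open set where $x(q)$ is interior, the minimum is non-degenerate. There $x(q)$ and $S$ are smooth, and \eqref{eq:dS} is the first variation formula. On the set where $x(q)=q_1$, the Lipschitz function $S$ agrees with the smooth function $\dist(q_1,q_2)+\dist(q_1,q_3)$, so their differentials agree almost everywhere on this set. Hence \eqref{eq:dS} holds almost everywhere on $C$. Its right-hand side is continuous, so $S$ is $C^1$.

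At a critical point each $\tau_j$ is normal to the boundary. If $x=q_1$, the angle condition says that $u_2$ and $u_3$ both have inward normal component greater than $1/2$. Then $|u_1|>1$, contrary to \eqref{eq:fermat}. So $x$ is interior. The three geodesics from $x$ to the $q_j$ form an embedded triod by uniqueness of geodesics, and it is minimal.
\end{proof}

The next lemma deals with the non-compactness of $C$.

\begin{lem}\label{lem:repel}
For every $s>0$ there is $\e_0>0$ with the following property. If $S(q)\geq s$ and $\dist(q_2,q_3)\leq\e_0$, then the other two mutual distances exceed $\e_0$, and there is a vector in $T_qC$ along which both $S$ and $\dist(q_2,q_3)$ have positive derivative.
\end{lem}

\begin{proof}
The first claim follows from $S(q)\leq\dist(q_1,q_j)+\dist(q_2,q_3)$ for $j=2,3$. For the second, consider any sequence with $S(q)\geq s$ and $\dist(q_2,q_3)\to0$. Then $\dist(x,q_2)\to0$, since otherwise $|u_2+u_3|\to2$ along a subsequence, contrary to \eqref{eq:fermat}. In particular $x\neq q_1$ eventually.

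Extend $g$ slightly beyond the boundary and use normal coordinates at $x$, so that $q_j=l_ju_j$ with $l_j=\dist(x,q_j)$. The vector $v:=(q_2-q_3)/|q_2-q_3|$ is tangent to the boundary at $q_2$ and $q_3$ up to an error $o(1)$. Move these points along the boundary with velocities $v+o(1)$ and $-v+o(1)$. The derivative of their distance is $2+o(1)$, and that of $S$ is $\langle u_2-u_3,v\rangle+o(1)$. If $l_2,l_3>0$, then
\[
\langle u_2-u_3,v\rangle=\frac32\,\frac{l_2+l_3}{|q_2-q_3|}\geq\frac32.
\]
If $l_3=0$, say, then $v=u_2$ and $\langle u_2-u_3,v\rangle=\langle2u_2+u_1,u_2\rangle\geq1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
We may assume that there are finitely many minimal triods, so that $S$ has finitely many critical points. As $\p\B^d$ is the unit sphere of $\R^d$, we have $Q_0\subset C$. Choose a regular value $0<s<\min_{Q_0}S$, and then $\e\in(0,\e_0]$ so small that the compact set
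\[
\Omega:=\{q\in C: S(q)\geq s,\ \dist(q_i,q_j)\geq\e\text{ for all }i\neq j\}
\]
contains $Q_0$. By Lemma \ref{lem:repel}, the critical points in $\Omega$ are interior. That lemma and a partition of unity also give a smooth $G$-invariant vector field which points strictly into $\Omega$ along its boundary, equals $\nabla S$ near the critical points, and increases $S$ elsewhere.

By Lemma \ref{lem:stiefel}, $\zeta_{2d-3}\neq0$ in $H_G^*(\Omega)$. Theorem \ref{thm:LS}, with $F=-S$, $A=\emptyset$ and $z=1$, gives $2d-2$ critical values. By Proposition \ref{prp:triod} they are the lengths of distinct minimal triods.

Finally, let $g$ be $C^2$-close to the Euclidean metric. The boundary is then strictly convex, and the exponential maps and Jacobi fields are $C^1$-close to the Euclidean ones. So $g$ is convex, and normal geodesics return almost orthogonally.
\end{proof}

\section{Proof of Theorem \ref{thm:S}}\label{sec:sphere}

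Let $(M,g)$ be as in Theorem \ref{thm:S}, with injectivity radius $\iota>\pi/2$. Its diameter lies in $(\pi/2,\pi]$, so $M$ is a homotopy sphere \cite{GS}. We fix constants
\begin{equation}\label{eq:const}
\frac\pi2<r<\iota,\qquad k:=\frac{\pi}{2r}<1,\qquad 2\pi<c<4r.
\end{equation}

We use the injectivity radius as follows. If a geodesic $\gamma$ from $x$ to $y$ has length $l\geq\iota$, then its point at arclength $\iota$ is at distance $\iota$ from $x$, so
\begin{equation}\label{eq:inj}
l+\dist(x,y)\geq2\iota.
\end{equation}
Of two distinct geodesics with the same endpoints, at least one has length $\geq\iota$. Hence their lengths satisfy
\begin{equation}\label{eq:bigon}
l+l'\geq2\iota.
\end{equation}
Here one of the two may be constant.

We use the curvature bound through Toponogov's theorem in its differential form \cite[Chapter 8]{AKP}. For $p\in M$, $0<\kappa\leq1$ and any unit speed geodesic $\gamma$, the function $h(t):=\cos(\kappa\dist(p,\gamma(t)))$ satisfies
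\begin{equation}\label{eq:top}
h''+\kappa^2h\geq0
\end{equation}
in the sense of measures. For $\kappa=1$ this gives
\begin{equation}\label{eq:hinge}
h(t)\geq h(0)\cos t+h'(0+)\sin t,\qquad 0\leq t\leq\pi.
\end{equation}

\begin{lem}\label{lem:rigid}
If $\kappa<1$, equality holds in \eqref{eq:top} near $t=0$, and $h'(0)=0$, then $\gamma(0)=p$.
\end{lem}

\begin{proof}
Otherwise $\rho(t):=\dist(p,\gamma(t))$ is smooth near $0$, with $\rho'=0$ and $\rho''=\kappa\cot\kappa\rho$ at $0$. At this point $(\cos\rho)''+\cos\rho=\cos\rho-\kappa\sin\rho\cot\kappa\rho$. This is negative for $0<\rho\leq\pi$, since $t\cot t$ decreases on $(0,\pi)$. That contradicts \eqref{eq:top} for $\kappa=1$.
\end{proof}

For $l=(l_1,l_2,l_3)$, write
\[
T_\kappa(l):=\Big(\tan\frac{\kappa l_1}2,\ \tan\frac{\kappa l_2}2,\ \tan\frac{\kappa l_3}2\Big).
\]
The equation $w\cdot T_\kappa(l)=0$ makes $\kappa^2$ an eigenvalue of the weighted graph with edge lengths $l_j$. So the following lemma, which is our main geometric estimate, is a spectral gap for stationary networks.

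\begin{lem}\label{lem:gap}
\leavevmode
\begin{enumerate}
\item Two geodesics from $x$ to $y$ of the same length $l\in(\pi,2\iota)$ coincide.
\item Let $k\leq\kappa<1$, $\pi<\kappa l_1<2\pi$ and $0<\kappa l_2,\kappa l_3<\pi$. If $w\cdot T_\kappa(l)=0$, then there is no $w$-stationary $\theta$-network whose edges of positive weight have the lengths $l_j$.
\end{enumerate}
\end{lem}

\begin{proof}
In both parts, parametrise each geodesic $\gamma_j$ by arclength on $[-l_j/2,l_j/2]$. Put $p:=\gamma_1(0)$, $h:=\cos(\kappa\dist(p,\cdot))$ and $h_j:=h\circ\gamma_j$. Let $\mu_j:=h_j''+\kappa^2h_j$, a nonnegative measure on the open interval.

(1) Take $l_1=l_2=l$ and $\kappa=\pi/l$. Since $l/2<\iota$, we have $h(x)=h(y)=0$. Integration by parts gives $\int\cos(\kappa t)\,d\mu_2=0$, so $\mu_2=0$ and $h_2$ is a multiple of $\cos\kappa t$. By Lemma \ref{lem:rigid}, $\gamma_2(0)=p$. The halves of the two geodesics are shorter than $\iota$, so they coincide.

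(2) Suppose such a network exists. The first entry of $T_\kappa(l)$ is negative and the other two are positive, so we may assume $w_1,w_2>0$. Let
\[
\phi_j(t):=\frac{\cos\kappa t}{\cos(\kappa l_j/2)}.
\]
At both endpoints, $\phi_j$ has value $1$ and inward derivative $\kappa\tan(\kappa l_j/2)$. Write $\p_jh$ for the derivative of $h$ at a junction in the direction $u_j$. Integration by parts gives
\begin{equation}\label{eq:green}
\sum_jw_j\int\phi_j\,d\mu_j+\sum_jw_j\p_jh(x)+\sum_jw_j\p_jh(y)=\kappa\big(h(x)+h(y)\big)\,w\cdot T_\kappa(l)=0.
\end{equation}

We claim that all the integrals, and the last two sums on the left, are nonnegative. If $v$ is the initial direction of a shortest geodesic from $x$ to $p$, then
\[
\p_jh(x)\geq\kappa\sin(\kappa\dist(p,x))\langle v,u_j\rangle
\]
by the first variation formula; if $x=p$, then $\p_jh(x)=0$. So the second sum is nonnegative by \eqref{eq:balance}, and likewise the third. The functions $\phi_2$ and $\phi_3$ are positive. The function $\phi_1$ is positive except where $|t|\leq\pi/(2\kappa)$, and $\pi/(2\kappa)\leq r<\iota$. But where $|t|<\iota$ we have $h_1(t)=\cos\kappa t$, so $\mu_1$ vanishes there. This proves the claim.

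Now \eqref{eq:green} forces $\mu_1=\mu_2=0$. Thus $h_1(t)=\cos\kappa t$ on the whole edge, and $h(x)=h(y)=\cos(\kappa l_1/2)<0$. It follows that $h_2=h(x)\phi_2$, so $h_2(0)<0$ and $h_2'(0)=0$. Lemma \ref{lem:rigid} gives $h_2(0)=1$, a contradiction.
\end{proof}

Short stationary networks are automatically embedded.

\begin{lem}\label{lem:emb}
A stationary $\theta$-network whose edge lengths satisfy $l_i+l_j<4\iota$ for all $i\neq j$ is minimal.
\end{lem}

\begin{proof}
Parametrise the edges by arclength from $x$. Suppose $\gamma_i(s)=\gamma_j(t)$ with $i\neq j$ and $(s,t)\neq(0,0),(l_i,l_j)$. The two initial arcs are distinct geodesics with the same endpoints, and so are the two final arcs. Then \eqref{eq:bigon} gives $l_i+l_j\geq4\iota$, which is excluded.

Suppose next that $\gamma_1$, say, is not injective. It contains a loop, of length at least $2\iota$, so $\dist(x,y)\leq l_1-2\iota$. Since $l_2+l_3\geq2\iota$, we may assume $l_2\geq\iota$. Then \eqref{eq:inj} gives $l_1+l_2\geq4\iota$, which is excluded as well.
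\end{proof}

We now modify the function $l_1+l_2+l_3$ on the domain
\[
\mathcal D:=\{l\in[0,\infty)^3: l_i+l_j<4r\text{ for all }i\neq j\},
\]
in such a way that, where it has been changed, its gradient is a weight forbidden by Lemma \ref{lem:gap}.

\begin{lem}\label{lem:f}
There is a symmetric $C^1$ function $f:\mathcal D\to\R$ such that, at every $l\in\mathcal D$:
\begin{enumerate}
\item $0<\p_mf<\p_if+\p_jf$ whenever $\{i,j,m\}=\{1,2,3\}$;
\item if $\max_jl_j>2r$, then $\nabla f\cdot T_k\leq0$;
\item either $f=l_1+l_2+l_3$ near $l$, or else $\max_jl_j>2r$ and $\nabla f\cdot T_k=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Set $f:=l_1+l_2+l_3$ if $\max_jl_j\leq2r$. Otherwise exactly one entry, say $l_1$, exceeds $2r$. Put $\alpha_j:=kl_j/2$ and $s_j:=\sin\alpha_j$. Then $\alpha_1>\pi/2$ and $\alpha_2,\alpha_3<\pi-\alpha_1$, so $0\leq s_2,s_3<s_1<1$. Define
\[
\psi(t):=\pi-\arcsin(ts_1)+\arcsin(ts_2)+\arcsin(ts_3),\qquad f(l):=\frac2k\max_{1\leq t\leq1/s_1}\psi(t).
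\]
Note that $\frac2k\psi(1)=l_1+l_2+l_3$ and $\psi'(1)=\sum_j\tan\alpha_j$. The sign of $\psi'(t)$ is that of
\[
-s_1+\sum_{j=2,3}s_j\sqrt{\frac{1-t^2s_1^2}{1-t^2s_j^2}}.
\]
This expression is negative at $t=1/s_1$, and strictly decreasing unless $s_2=s_3=0$. So the maximum is attained at a unique $t_*\in[1,1/s_1)$, which is continuous in $l$. By the envelope theorem $f$ is $C^1$ on $\{l_1>2r\}$, with
\begin{equation}\label{eq:df}
\p_jf=t_*\sqrt{\frac{1-s_j^2}{1-t_*^2s_j^2}}>0,\qquad \nabla f\cdot T_k=t_*\psi'(t_*)\leq0.
\end{equation}

On the open set where $\sum_j\tan\alpha_j<0$ we have $t_*=1$ and $f=l_1+l_2+l_3$. Since $\tan\alpha_1\to-\infty$ as $l_1\downarrow2r$, it follows that $f=l_1+l_2+l_3$ near each point of $\mathcal D$ with $l_1=2r$. Hence $f$ is $C^1$ on $\mathcal D$. Where $\sum_j\tan\alpha_j\geq0$ we have $\psi'(t_*)=0$. This proves (2) and (3).

It remains to check (1) when $\nabla f\cdot T_k=0$. Since $t_*\geq1$ and $s_1>s_2,s_3$, formula \eqref{eq:df} shows that $\p_1f\geq\p_2f,\p_3f$. Moreover
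\[
|\tan\alpha_1|\,\p_1f=\tan\alpha_2\,\p_2f+\tan\alpha_3\,\p_3f<|\tan\alpha_1|\,(\p_2f+\p_3f).\qedhere
\]
\end{proof}

We work in a finite-dimensional space of broken geodesic networks. Consider points $p_{j,n}\in M$, for $1\leq j\leq3$ and $0\leq n\leq16$, with $p_{j,0}=x$ and $p_{j,16}=y$ independent of $j$. Put
\[
\ell_j:=\Big(16\sum_{n=1}^{16}\dist(p_{j,n-1},p_{j,n})^2\Big)^{1/2},\qquad P:=\{\ell_1,\ell_2,\ell_3<4\iota\}\subset M^{47}.
\]
In $P$, consecutive points are at distance less than $\iota$. Joining them by shortest geodesics, each traversed in time $1/16$, we view $P$ as a manifold of $\theta$-networks, on which the symmetric group $S_3$ acts. The function $\ell_j^2$ is the energy of $\gamma_j$, and is smooth. It is critical with respect to the interior vertices exactly when $\gamma_j$ is a geodesic of constant speed, and then $\ell_j$ is its length.

For a parameter $a\in(0,\pi]$, define the compact sets
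\begin{gather*}
\Omega:=\Big\{\max_{i\neq j}(\ell_i+\ell_j)\leq c\Big\},\\
A:=\Omega\cap\Big\{\min_{i\neq j}(\ell_i+\ell_j)\leq a\Big\},\qquad N:=\Omega\cap\Big\{\min_{i\neq j}(\ell_i+\ell_j)\geq a\Big\}.
\end{gather*}
The \textit{modified length functional} $F:=f(\ell_1,\ell_2,\ell_3)$ is defined near $\Omega$. We call a pair $\{i,j\}$ \textit{active} at a point of $N$ if $\ell_i+\ell_j\in\{a,c\}$ there. The next proposition shows that neither the modification nor the constraints create critical points.

\begin{prp}\label{prp:natural}
Let $\Gamma\in N$ have $l_j:=\ell_j(\Gamma)>0$ for all $j$. Suppose that at $\Gamma$
\begin{equation}\label{eq:FJ}
\lambda_0\,dF+\sum_{i<j}\lambda_{ij}\,d(\ell_i+\ell_j)=0,
\end{equation}
where the coefficients are nonnegative and not all zero, and $\lambda_{ij}=0$ for inactive pairs. Then $\Gamma$ is a minimal $\theta$-network with $2\iota\leq l_i+l_j\leq2\pi$ for all $i\neq j$. In particular no pair is active. Moreover, $F=\ell_1+\ell_2+\ell_3$ near $\Gamma$.
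\end{prp}

\begin{proof}
Let $\mathbf e_j$ be the standard basis of $\R^3$. By \eqref{eq:FJ}, $\Gamma$ is $w$-stationary for
\[
w:=\lambda_0\nabla f(l)+\sum_{i<j}\lambda_{ij}(\mathbf e_i+\mathbf e_j).
\]
Suppose $\lambda_0+\lambda_{ij}>0$, and let $m$ be the third index. By Lemma \ref{lem:f}(1), $w_i,w_j>0$ and $w_m<w_i+w_j$. So $\gamma_i$ and $\gamma_j$ are geodesics, and they are distinct by \eqref{eq:balance}. By \eqref{eq:bigon}, $l_i+l_j\geq2\iota>a$. In particular,
\begin{equation}\label{eq:active}
\lambda_{ij}>0\quad\text{implies}\quad l_i+l_j=c.
\end{equation}
We can therefore label the edges so that $l_1\geq l_2\geq l_3$ and $\lambda_0+\lambda_{12}>0$. Then $\gamma_1$ and $\gamma_2$ are distinct geodesics.

Suppose that $l_1+l_2>2\pi$. By Lemma \ref{lem:gap}(1) we have $l_1>l_2$. By \eqref{eq:active}, $\lambda_{23}=0$, and $\lambda_{13}=0$ unless $l_3=l_2$. Put $\kappa_0:=2\pi/(l_1+l_2)\in(k,1)$. For $\kappa\in(\pi/l_1,\kappa_0]$ we have $\pi<\kappa l_1<2\pi$ and $\kappa l_2,\kappa l_3<\pi$, so each entry of $T_\kappa(l)$ is continuous and increasing in $\kappa$. We show that $w\cdot T_\kappa(l)$ vanishes at some $\kappa\geq k$ in this interval.

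At the right endpoint, $(\mathbf e_i+\mathbf e_j)\cdot T_{\kappa_0}=0$ whenever $\lambda_{ij}>0$. Also $\nabla f\cdot T_{\kappa_0}\geq0$. Indeed, in the first case of Lemma \ref{lem:f}(3) this number is $\tan(\kappa_0l_3/2)$, and in the second it is at least $\nabla f\cdot T_k=0$. Thus $w\cdot T_{\kappa_0}\geq0$.

If $l_1\leq2r$, then $\pi/l_1\geq k$, and $w\cdot T_\kappa\to-\infty$ as $\kappa\downarrow\pi/l_1$. If $l_1>2r$, then $k$ lies in the interval. In that case $\nabla f\cdot T_k\leq0$ by Lemma \ref{lem:f}(2), and $\lambda_{ij}(\mathbf e_i+\mathbf e_j)\cdot T_k\leq0$ by monotonicity, so $w\cdot T_k\leq0$. In both cases the required zero exists, contradicting Lemma \ref{lem:gap}(2).

Hence $l_1+l_2\leq2\pi<c$. By \eqref{eq:active} all $\lambda_{ij}$ vanish, and $w=\lambda_0\nabla f(l)$ with $\lambda_0>0$. Lemma \ref{lem:gap}(2), with $\kappa=k$, now excludes the second case of Lemma \ref{lem:f}(3). So $F=\ell_1+\ell_2+\ell_3$ near $\Gamma$, and $\Gamma$ is stationary. It is minimal by Lemma \ref{lem:emb}.
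\end{proof}

Let $\K$ be the set of points of $N$ where all $\ell_j$ are positive and $dF=0$. By Proposition \ref{prp:natural} it lies in the interior of $N$ and consists of minimal $\theta$-networks of length at most $3\pi$. Only finitely many of its points can have the same image. \textit{We may therefore assume from now on that $\K$ is finite.}

\begin{lem}\label{lem:flow}
There is a smooth $S_3$-invariant vector field $V$ near $N$ such that:
\begin{enumerate}
\item the functions $\ell_j$ have continuous derivatives $V\ell_j$ along the flow of $V$;
\item $VF<0$ on $N\setminus\K$, and $V=-\nabla F$ near $\K$;
\item $V(\ell_i+\ell_j)<0$ wherever $\{i,j\}$ is active.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\nabla'$ be the gradient with respect to the interior vertices, and put $V_0:=-\sum_j\nabla'\ell_j^2$. Its flow preserves the sets $\{\ell_j=0\}$, and elsewhere $V_0\ell_j=-|\nabla'\ell_j^2|^2/(2\ell_j)=O(\ell_j)$. So $V_0\ell_j$ is continuous and nonpositive, and it is negative unless $\gamma_j$ is a geodesic of constant speed.

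Consider a point of $N$ where, say, $\ell_3=0$. There $\gamma_1$ and $\gamma_2$ are loops with $\ell_1,\ell_2\geq a$. By \eqref{eq:bigon}, $V_0\ell_j<0$ for each $j\in\{1,2\}$ with $\ell_j<2\iota$. There is such a $j$, because $\ell_1+\ell_2<4\iota$. Hence $V_0F<0$ and $V_0(\ell_1+\ell_2)<0$. A pair $\{j,3\}$ can be active only if $\ell_j=a<2\iota$, and then $V_0(\ell_j+\ell_3)<0$. Thus $V_0$ has the required properties near $N\cap\{\ell_1\ell_2\ell_3=0\}$.

At any other point of $N\setminus\K$, Proposition \ref{prp:natural} says that $0$ is not in the convex hull of $dF$ and the differentials of the active sums. So there is a vector on which all of them are negative, and any smooth extension of it has the required properties nearby. Near $\K$ we take $-\nabla F$. Patch these fields with a partition of unity, keeping $V_0$ near $N\cap\{\ell_1\ell_2\ell_3=0\}$ and $-\nabla F$ near $\K$, and average over $S_3$.
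\end{proof}

By (3), trajectories starting in $N$ remain in $\Omega$ until they reach $A$, and the time at which they do so is continuous. So Theorem \ref{thm:LS} applies to $(\Omega,A)$, and our next task is to find cohomology classes. We begin with a family of short networks.

\begin{lem}\label{lem:meridian}
There are a continuous map $x\mapsto x^*$ of $M$ and a continuous family of paths $\gamma_u$ from $x$ to $x^*$, indexed by the vectors $u\in S_xM$ of the unit tangent bundle, with the following properties. Each $\gamma_u$ consists of two geodesic segments of length at most $\pi/2$, parametrised on $[0,\frac12]$ and $[\frac12,1]$. For each $x$, the induced map from the suspension of $S_xM$ to $M$ has degree $\pm1$.
\end{lem}

\begin{proof}
Let $x^*$ be a farthest point from $x$. The function $h:=\cos\dist(x,\cdot)$ has a negative minimum at $x^*$, so \eqref{eq:hinge} gives
\[
h(p)\geq h(x^*)\cos\dist(x^*,p)\qquad\text{for all }p\in M.
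\]
This shows that $x^*$ is unique, and hence continuous in $x$. It also shows that $p=\exp_x(\frac\pi2u)$ satisfies $\dist(p,x^*)\leq\pi/2<\iota$. Let $\gamma_u$ consist of the shortest geodesics from $x$ to $p$ and from $p$ to $x^*$. The second segments stay within distance $\pi/2$ of $x^*$, so they avoid a neighbourhood of $x$. Over a small neighbourhood of $x$ the induced map is therefore a homeomorphism, and its degree is $\pm1$.
\end{proof}

Let $X$ be the space of all continuous $\theta$-networks in $M$, and let $X'\subset X$ consist of those in which two edges are equal as parametrised paths. Let $Y\to M$ be the bundle with fibres $(S_xM)^3$, and let $\Delta\subset Y$ consist of the triples with two equal entries. Lemma \ref{lem:meridian} gives an equivariant map
\[
J:(Y,\Delta)\to(X,X'),\qquad J(u_1,u_2,u_3):=(\gamma_{u_1},\gamma_{u_2},\gamma_{u_3}).
\]
Its image lies in $\{\ell_1,\ell_2,\ell_3\leq\pi\}\subset\Omega$. We pull $\sigma\in H^d(M)$ back to $H_G^d(X)$ by the first junction.

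\begin{prp}\label{prp:classes}
There is a class $\omega\in H_G^d(X,X')$ such that $J^*(\omega\zeta_{2d-1})\neq0$ if $d$ is even, and $J^*(\omega\zeta_{2d-3}\sigma)\neq0$ if $d$ is odd. If $d\geq4$ is even, there is also $\omega'\in H_G^{2d-2}(X,X')$ with $J^*(\omega'\zeta_{2d-1})\neq0$.
\end{prp}

\begin{proof}
Three distinct points of a unit sphere span an ideal triangle in the Poincar\'e ball. The hyperbolic translation taking its centre to the origin turns them into a triple with sum zero. This identifies $(Y\setminus\Delta)/G$ with the open unit ball bundle of the pull-back of $TM$ to $Q/G$. The Thom isomorphism then gives
\begin{equation}\label{eq:thom}
H_G^*(Y,\Delta)\cong H_c^*((Y\setminus\Delta)/G)\cong H^{*-d}(Q/G)
\end{equation}
as modules over $H^*(M\times BG)$. By Lemma \ref{lem:stiefel}, for the first claim it suffices to find $\omega$ with $J^*\omega\neq0$.

The first junction makes $(X,X')$ a locally trivial bundle of pairs over $M$, with fibre $(X_x,X_x')$. Let $\Lambda$ be the space of loops at $x$. Its cohomology is $\F_3$ in the degrees divisible by $d-1$, and zero otherwise. Pull a generator of $H^{d-1}(\Lambda)$ back to $X_x$ by the loops $\gamma_2\gamma_3^{-1}$, $\gamma_3\gamma_1^{-1}$, $\gamma_1\gamma_2^{-1}$, obtaining classes $\beta_1,\beta_2,\beta_3$. The generator is additive under concatenation, so $\beta_1+\beta_2+\beta_3=0$. The first two loops give a homotopy equivalence $X_x\simeq\Lambda\times\Lambda$, so $\beta_1,\beta_2$ is a basis of $H^{d-1}(X_x)$.

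Write $X_x'=Z_1\cup Z_2\cup Z_3$, where in $Z_j$ the two edges other than $\gamma_j$ are equal. Each $Z_j$ is a copy of $\Lambda$. Any two of them meet in the contractible set $\{\gamma_1=\gamma_2=\gamma_3\}$, which is a neighbourhood deformation retract of each. So $\tilde H^*(X_x')=\bigoplus_j\tilde H^*(Z_j)$. On $Z_j$ the class $\beta_j$ vanishes and the other two are generators. Thus $H^{d-1}(X_x)\to H^{d-1}(X_x')$ is injective, with one-dimensional cokernel. It follows that
\begin{equation}\label{eq:low}
H^q(X_x,X_x')=0\qquad\text{for }q<d.
\end{equation}

Let $\xi\in H^{d-1}(X_x')$ be equal to $\beta_2$ on $Z_1$ and to zero on $Z_2$ and $Z_3$. Let $\omega_x\in H^d(X_x,X_x')$ be its coboundary. It is $G$-invariant, since $G$ acts trivially on any one-dimensional $\F_3$-vector space. We check that $J^*\omega_x\neq0$. Let $\eta_j\in H^{d-1}(Y_x)$ be the generator coming from the $j$th factor. By Lemma \ref{lem:meridian} we can choose the orientation so that
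\begin{equation}\label{eq:beta}
J^*\beta_1=\eta_2-\eta_3,\qquad J^*\beta_2=\eta_3-\eta_1.
\end{equation}
If $J^*\omega_x=0$, then $J^*\xi$ is the restriction of some class $\sum_ja_j\eta_j$. Its vanishing on $\{u_1=u_3\}$ gives $a_2=a_1+a_3=0$, and its vanishing on $\{u_1=u_2\}$ gives $a_3=0$. So all $a_j$ vanish. But $J^*\xi=\eta_3-\eta_1\neq0$ on $\{u_2=u_3\}$, a contradiction.

Consider the Serre spectral sequence of the Borel construction of $(X,X')$ over $M\times BG$. By \eqref{eq:low}, it gives $H_G^d(X,X')\cong H^d(X_x,X_x')^G$. So $\omega_x$ extends to a class $\omega$, and $J^*\omega\neq0$.

Now let $d\geq4$ be even. Then $\omega_x$ spans the cohomology of $(X_x,X_x')$ in degrees below $2d-2$. The $\beta_j$ have odd degree and sum zero, so $\beta_1\beta_2=\beta_2\beta_3=\beta_3\beta_1$. This product is therefore $G$-invariant and vanishes on $X_x'$. Since $H^{2d-3}(X_x')=0$, it has a unique lift $\omega_x'\in H^{2d-2}(X_x,X_x')$, which is invariant. By \eqref{eq:beta}, $J^*\omega_x'\neq0$.

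The only possible nonzero differential on $\omega_x'$ takes values in the bottom row of the spectral sequence, in the line spanned by $\omega_x\zeta_{d-1}$. It must vanish, because $\omega\zeta_{d-1}\zeta_d=\omega\zeta_{2d-1}\neq0$. So $\omega_x'$ extends to a class $\tilde\omega\in H_G^{2d-2}(X,X')$.

The classes $J^*\tilde\omega$ and $J^*(\omega\zeta_{d-2})$ are linearly independent, since both are nonzero and only the second vanishes on the fibre. On the other hand $\dim H^{d-2}(Q/G)\leq2$, because the Borel construction of $Q$ fibres over $M\times BG$ with fibre $V_2(\R^d)$, which is $(d-3)$-connected with one-dimensional $H^{d-2}$. By \eqref{eq:thom}, $J^*$ is therefore surjective in degree $2d-2$. Take for $\omega'$ a preimage of the class corresponding to $\chi$ in Lemma \ref{lem:stiefel}(3).
\end{proof}

The last ingredient is an index bound, which gives one more network when $d\geq4$ is even.

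\begin{lem}\label{lem:index}
The Morse index of $F$ at each $\Gamma\in\K$ is at least $d$.
\end{lem}

\begin{proof}
Parametrise the edges by arclength from $x$, and let $\gamma_3$ be the shortest. Then $l_1,l_2\geq\iota>\pi/2$. Put $s_j:=l_j$ if $l_j<\pi$, and otherwise take $s_j<\pi$ close to $\pi$.

Given $v\in T_xM$, let $v_j$ be its component orthogonal to $u_j$, extended by parallel transport along $\gamma_j$. Consider the vector field on $\gamma_j$ with tangential component $(1-t/l_j)\langle v,u_j\rangle$, and with normal component $v_j\sin(s_j-t)/\sin s_j$ for $t\leq s_j$ and zero afterwards. These fields equal $v$ at $x$ and vanish at $y$, so their values at the vertices define $W_v\in T_\Gamma P$, linearly in $v$.

In the second variation of $F=\sum_j\ell_j$, the boundary terms cancel by \eqref{eq:balance}, and affine tangential components contribute nothing. What remains is the index form of the normal components. This does not increase when a field is replaced by the broken Jacobi field with the same values at the vertices. Since $\sec\geq1$, we obtain
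\begin{equation}\label{eq:second}
d^2F(W_v,W_v)\leq\sum_{j=1}^3|v_j|^2\cot s_j.
\end{equation}
We have $\cot s_1,\cot s_2<0$. Also $\langle u_1,u_2\rangle=-1/2$ implies $|v_1|^2+|v_2|^2\geq|v|^2/2$. So the right-hand side of \eqref{eq:second} is negative definite if $l_3\geq\pi/2$. If $l_3<\pi/2$, the same conclusion follows once we show that
\begin{equation}\label{eq:cot}
\cot s_j+2\cot l_3<0\qquad\text{for }j=1,2.
\end{equation}

When $l_j\geq\pi$, this holds by the choice of $s_j$. When $l_j<\pi$, apply \eqref{eq:hinge} to $h(t):=\cos\dist(x,\gamma_j(l_j-t))$. As $l_3<\iota$ and the angle at $y$ is $2\pi/3$, we get
\[
h(t)\geq\cos l_3\cos t-\tfrac12\sin l_3\sin t.
\]
The right-hand side is decreasing on $[0,\pi/2]$. It is negative at $t=l_j-\iota$, where $h=\cos\iota<0$. Hence it is negative at $t=l_j-\pi/2$, which is \eqref{eq:cot}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:S}]
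The set $D:=P\cap X'$ is the union of the fixed sets of the transpositions. It is a subcomplex of an equivariant triangulation of $P$ \cite{Ill}, and so an equivariant deformation retract of an open neighbourhood $U$. As $a\downarrow0$, the compact sets $A$ decrease to a subset of $D$. We fix $a$ so small that $A\subset U$. We then transfer the classes of Proposition \ref{prp:classes} by the maps
\[
H_G^*(X,X')\to H_G^*(P,D)\cong H_G^*(P,U)\to H_G^*(\Omega,A).
\]

Let $\varphi_t:\Omega\to\Omega$ be the flow of $V$, stopped on reaching $A$. By equivariance it preserves $D\cap\Omega$. The compact set $D\cap N$ is disjoint from $\K$, so $F$ decreases on it at a definite rate. Hence $\varphi_{t_0}(D\cap\Omega)\subset A$ for some $t_0$. The map $\varphi_{t_0}\circ J:(Y,\Delta)\to(\Omega,A)$ is equivariantly homotopic to $J$ as a map into $(P,U)$. Therefore the products in Proposition \ref{prp:classes} are nonzero in $H_G^*(\Omega,A)$.

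We now apply Theorem \ref{thm:LS}. Points of $\K$ with the same image differ by permuting the edges and possibly reversing them all, so they have the same value of $F$ and the same critical groups. If $d=2$, then $\omega\zeta_3\neq0$ gives four minimal $\theta$-networks. If $d$ is odd, then $\omega\zeta_{2d-3}\sigma\neq0$ gives $2d-1$.

If $d\geq4$ is even, then $\omega'\zeta_{2d-1}\neq0$ gives $2d$ networks, each with a nonzero critical group in a degree at least $2d-2>d$. In addition, $\omega\neq0$ gives some $\Gamma\in\K$ with $C^d(\Gamma)\neq0$. By Lemma \ref{lem:index} and the shifting theorem recalled in the appendix, all other critical groups of $\Gamma$ vanish. So $\Gamma$ differs from the previous $2d$ networks, and there are at least $2d+1$.
\end{proof}

\appendix
\section{Appendix}

We record a standard form of Lusternik--Schnirelmann theory, adapted to our setting. The \textit{critical groups} of a smooth function $F$ at an isolated critical point $p$ are $C^q(p):=H^q(W,W\setminus\{p\})$, where $W$ is the intersection of $\{F\leq F(p)\}$ with a small neighbourhood of $p$. The shifting theorem of Gromoll--Meyer (\cite{GM}, \cite[Chapter I, Section 5]{Cha}) has the following consequence: if the Morse index of $p$ is at least $d$ and $C^d(p)\neq0$, then $C^q(p)=0$ for all $q\neq d$.

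Let $G=\mathbf Z/3$ act isometrically on a Riemannian manifold, and let $A\subset\Omega$ be compact invariant subsets. Let $F$ be a continuous invariant function near $\Omega$, and let $\K$ be a finite union of free orbits in the interior of $\Omega\setminus A$. Suppose that there is a smooth invariant vector field $V$ near $\overline{\Omega\setminus A}$ such that:
\begin{itemize}
\item trajectories remain in $\Omega$ until they reach $A$, and the arrival time is a continuous function $\Omega\to[0,\infty]$;
\item the derivative of $F$ along the flow exists, is continuous, and is negative on $\overline{\Omega\setminus A}\setminus\K$;
\item near $\K$, the function $F$ is smooth with critical set $\K$, and $V=-\nabla F$.
\end{itemize}

\begin{thm}[Lusternik--Schnirelmann]\label{thm:LS}
Let $z\in H_G^q(\Omega,A)$ and $m\geq0$ satisfy $z\zeta_m\neq0$. Then there are points $p_0,\dots,p_m\in\K$ with $F(p_0)<\dots<F(p_m)$ and $C^{q+j}(p_j)\neq0$. If moreover $z\zeta_m\sigma\neq0$ for a class $\sigma\in H_G^*(\Omega)$ of positive degree, then $F$ takes at least $m+2$ values on $\K$.
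\end{thm}

\begin{proof}
Let $c_1<\dots<c_n$ be the values of $F$ on $\K$, and let $\K_i$ be the part of $\K$ at level $c_i$. Put $\Omega_0:=A$ and $\Omega_i:=A\cup(\Omega\cap\{F\leq c_i\})$. The second deformation lemma \cite[Chapter I, Section 3]{Cha} holds, with the same proof, for the flow stopped on reaching $A$. It shows that $\Omega_n$ is an equivariant deformation retract of $\Omega$, and that $\Omega_{i-1}$ is one of $\Omega_i\setminus\K_i$. By excision, for every finite-dimensional $\F_3[G]$-module $E$,
\[
H_G^*(\Omega_i,\Omega_{i-1};E)\cong\bigoplus_{[p]\in\K_i/G}C^*(p)\otimes E.
\]
Multiplication by any class of positive degree on $\Omega$ annihilates these groups, since such a class vanishes near the free orbits in $\K_i$.

For a nonzero homogeneous class $y\in H_G^*(\Omega,A;E)$, let $i(y)$ be the least $i$ such that $y$ is nonzero on $(\Omega_i,A)$. For this $i$, the restriction of $y$ comes from $H_G^*(\Omega_i,\Omega_{i-1};E)$. So some point of $\K_{i(y)}$ has a nonzero critical group in the degree of $y$. Moreover $i(yy')>i(y)$ whenever $y'$ has positive degree and $yy'\neq0$.

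We conclude with the Berstein--Schwarz class (cf.\ \cite{DR}). Let $b\in H^1(G;I)$ be the class of the augmentation sequence $0\to I\to\F_3[G]\to\F_3\to0$. Tensoring this sequence with the powers of $I$ and splicing gives a free resolution of $\F_3$. Hence $\zeta_m$ is the image of $b^m$ under a homomorphism of coefficients $I^{\otimes m}\to\F_3$. So the classes $z,zb,\dots,zb^m$ are nonzero, and under the additional hypothesis so is $zb^m\sigma$. The preceding paragraph, applied to these classes, proves the theorem.
\end{proof}

\end{document}
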